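# Magnetic Transition Temperature of the Double-Exchange Model at Finite Coordination Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kondo lattice model with classical spins, a standard model for La$_{1-x}$Sr$_x$MnO$_3$, is studied on the Bethe lattice with finite coordination number $z$. For any Hund's coupling $J$ and chemical potential, the infinite-dimensional transition temperature is shown to be the first term of a convergent series in $1/z$, provided the inverse susceptibility has a simple zero there. The first correction is obtained exactly. At $J=\infty$ and $x=0.5$ it gives $T_{\rm c}\simeq0.0879\,t\sqrt z\,[1-1.07/z+O(z^{-2})]$. For this coupling and doping, spontaneous magnetization at positive temperature is proved for every $z\ge3$, with explicit bounds on the transition temperature.

**KEYWORDS**: manganese oxide, double-exchange ferromagnetism, Kondo lattice model, Bethe lattice, $1/z$ expansion

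Doped perovskite manganese oxides become ferromagnetic because their $e_{\rm g}$ electrons hop most easily between parallel $t_{2\rm g}$ spins [1,2]. Their magnetoresistance peaks near the Curie temperature $T_{\rm c}$, so a controlled calculation of $T_{\rm c}$ is a basic test of this double-exchange picture.

Furukawa [3] obtained $T_{\rm c}$ for classical local spins on the Bethe lattice in the limit $z=\infty$. Closed equations for $T_{\rm c}$ in that limit were developed further in refs. [4–6]. A manganese ion, however, has six neighbors. Monte Carlo studies of the cubic lattice find $T_{\rm c}\approx0.14t$ at $J=\infty$ and $x=0.5$ [7,8], whereas the result of ref. [3], scaled to $z=6$, is $0.215t$. Corrections in the inverse dimension have been formulated for the Falicov–Kimball model [9], and a cavity solution at finite $z$ is known for lattice bosons [10]. For the present model, we know of no published exact result on $T_{\rm c}$ at finite $z$.

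In this paper we remove the restriction $z=\infty$. We use the cavity method [10], an expansion at fixed magnetization in the manner of Georges and Yedidia [11], and the monomer–dimer recursion of Heilmann and Lieb [12]. Legendre expansions for spins on trees were used by Pemantle and Steif [13]. The new ingredients are the analyticity of the cavity equations in $1/z$, the explicit correction, and a positivity argument valid at every $z$.

The Hamiltonian is

$$
\mathcal H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-J\sum_i\vec\sigma_i\cdot\vec m_i,\qquad|\vec m_i|=1 .\tag{1}
$$

We put $k=z-1$ and $\epsilon=1/z$, and take $t\sqrt z$ as the unit of energy. Thus $t^2=\epsilon$, and the bandwidth of ref. [3] is $W=2$. We write $u=m^z$, and ${\rm d}m$ for the normalized measure on the sphere. A field enters through a weight ${\rm e}^{hu}$ at each site, and $M=\langle u\rangle$.

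At $J=\infty$ we keep only the lower band and measure the chemical potential $\mu$ from its center. The spectrum on a tree is then symmetric, so $\mu=0$ means $x=0.5$. By spontaneous magnetization we mean that conditions imposed at distance $R$ from the origin keep $\langle u_0\rangle$ bounded away from zero as $R\to\infty$. We show the following.

**(I)** Fix $0<J\le\infty$, $\mu$ and $T_0>0$. There is a function $h(M,T,\epsilon)$, odd in $M$ and analytic near $(0,T_0,0)$, which for all large $z$ is the equation of state of a family of homogeneous equilibrium states. It has the form

$$
h=h_0-\epsilon\,\partial_Mf_1+O(\epsilon^2),
$$

where $h_0$ is the $z=\infty$ result and $f_1$ is given by eq. (10). If $T_0$ is a simple zero of $\partial_Mh_0(0,T)$, the inverse susceptibility vanishes at a temperature given by a convergent series,

$$
T_{\rm c}(z)=T_0+\frac1z\,\frac{\partial_M^2f_1}{\partial_T\partial_Mh_0}\bigg|_{M=0,\,T=T_0}+\cdots .\tag{2}
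$$

Magnetized zero-field states branch off at $T_{\rm c}(z)$.

**(II)** At $J=\infty$, let $\zeta_n={\rm i}\omega_n+\mu$ with $\omega_n=(2n+1)\pi T$, $n\in\mathbb Z$. Let $y_n$ be the root of $(1-y)^2=-2\zeta_n^2y$ with $|y_n|<1$, and put $r_n=3y_n/(3+y_n)$. Then $\partial_Mh|_{M=0}=3-\sum_nr_n+B/z+O(z^{-2})$, where

$$
B=\sum_{n\ne l}y_ny_l\left[\frac13-\frac2{27}r_nr_l+r_n\left(\frac49-\frac{y_n}{1+y_n}\right)\right]-\sum_nr_n^2\,\frac{1-y_n}{1+y_n}.\tag{3}
$$

**(III)** Let $J=\infty$, $x=0.5$, $z\ge3$ and $V=t\sqrt{z-1}$. For $T\ge V/6$, the susceptibility $\chi=\sum_j\langle u_0u_j\rangle$ with free boundary is finite. For $T\le V/37$ it is infinite, and there is spontaneous magnetization.

**(IV)** Let $J=\infty$, $x=0.5$, and let $z$ be large. Then $\chi$ is finite if and only if $T>T_{\rm c}(z)$, and there is spontaneous magnetization at every $T<T_{\rm c}(z)$. The homogeneous branch has $M\propto(T_{\rm c}-T)^{1/2}$ near $T_{\rm c}$.

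We begin with the exact self-consistency equation. The atomic Green's function is $A_n=(\zeta_n+J\vec m\cdot\vec\sigma)^{-1}$. At $J=\infty$ it is $A_n=P_m/\zeta_n$, with $P_m=(1+\vec m\cdot\vec\sigma)/2$. A site with self-energy $\Delta=(\Delta_n)$ has the Green's function and relative fermion weight

$$
G_n(m,\Delta)=(1-A_n\Delta_n)^{-1}A_n,\qquad D(m,\Delta)=\prod_n\det(1-A_n\Delta_n).\tag{4}
$$

Join $k$ branches, whose roots have Green's functions $G^{(j)}$, to a new root. By the Schur complement formula, the new root has $\Delta=\epsilon\sum_jG^{(j)}$, and the fermion trace gains the factor $D$. The thermal distribution $\nu$ of the root Green's function therefore obeys, for any test function $F$,

$$
\nu'(F)=\frac1N\int{\rm d}m\,{\rm e}^{hu}\int\prod_{j=1}^k\nu({\rm d}G^{(j)})\,D(m,\Delta)\,F\big(G(m,\Delta)\big),\tag{5}
$$

where $N$ normalizes $\nu'$.

These distributions live on the sequences with $G_{-n-1}=G_n^\dagger$, $\|G_n\|\le1/|\omega_n|$, and ${\rm Im}\,G_n\le0$ for $\omega_n>0$. This set is convex and compact in $\ell^2$. On it $D$ is positive, and $\log D$ and its derivatives are bounded, because $(1-A\Delta)^{-1}=1+G\Delta$.

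A fixed point of eq. (5) defines a homogeneous equilibrium state in the usual sense. One attaches a copy of it to each bond leaving a finite subtree, and eq. (5) makes the resulting spin distributions consistent as the subtree grows.

To make $z$ a continuous variable, we introduce Grassmann variables $\bar\xi_{n\sigma},\xi_{n\sigma}$ and the *message*

$$
\varphi=\int\nu({\rm d}G)\exp\Big(-\sum_n\bar\xi_nG_n\xi_n\Big)=1+\varphi_1+\varphi_2+\cdots ,
$$

where $\varphi_\alpha$ has degree $2\alpha$. A message obtained in this way from a probability distribution is called physical. Let $\mathcal I_m$ be Gaussian integration with covariance $A(m)$ and source $\xi$, so that $\mathcal I_m[{\rm e}^{-\bar c\Delta c}]=D\,{\rm e}^{-\bar\xi G\xi}$. Equation (5) becomes

$$
\varphi'=\mathcal R(\varphi)=\frac1N\int{\rm d}m\,{\rm e}^{hu}\,\mathcal I_m\big[(1+\epsilon Y)^{1/\epsilon-1}\big],\qquad Y=\sum_{\alpha\ge1}\epsilon^{\alpha-1}\varphi_\alpha .\tag{6}
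$$

Give each generator of frequency $n$ the weight $(\Lambda/|2n+1|)^{1/2}$. Define the norm of a polynomial as the sum of its absolute coefficients, each multiplied by the weights of its generators. The monomials with equally many $\bar\xi$ and $\xi$ at each frequency then span a commutative Banach algebra. The physical messages form a compact subset, since $\sum_nn^{-2}$ converges.

The map $\mathcal I_m$ is bounded on this algebra when $\Lambda$ is large. It is a tensor product over $n$, and $\|A_n\|=O(1/|n|)$ uniformly for complex $T$ near $T_0$. Its $n$th factor consists of three operations.

- It contracts some pairs $\bar cc$ into entries of $A_n$. Each contraction multiplies the norm by $O(1/\Lambda)$.
- It replaces the remaining $c$ and $\bar c$ by $-A_n\xi_n$ and $-\bar\xi_nA_n$. Each replacement multiplies the norm by $O(1/|n|)$.
- It multiplies by $\exp(-\bar\xi_nA_n\xi_n)$, whose norm is $1+O(n^{-2})$.

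The $n$th factor thus has norm at most $1+O(n^{-2})$, and the product converges.

The bracket in eq. (6) equals $\exp[(1-\epsilon)\epsilon^{-1}\log(1+\epsilon Y)]$. Hence $\mathcal R$ is jointly analytic in $(\varphi,h,T,\epsilon)$ near any physical message and $\epsilon=0$. At $\epsilon=0$ it depends only on $\varphi_1=-\bar\xi g\xi$, where $g$ is the mean of $G$. Its fixed points then obey $g=\langle G(m,g)\rangle$, which is the equation of ref. [3].

Now we prove (I). We restrict to messages invariant under rotations about the $z$ axis. At each step we choose $h$ so that the new root has a prescribed magnetization $s$. This fixes $h$ analytically near the paramagnetic solution at $\epsilon=0$, where $\partial s/\partial h=1/3$.

At that solution $g_n$ is a scalar and $G_n$ is affine in $\vec m$. A first-order change of $g$ therefore tilts the spin distribution only in proportion to $u$, and the choice of $h$ cancels this tilt. The linearized map depends only on $\delta g$, and acts on it as $\delta g_n\mapsto\langle G_n\,\delta g_n\,G_n\rangle$. The imaginary part of the equation for $g_n$ gives

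$$
\langle G_nG_n^\dagger\rangle=\langle G_n^\dagger G_n\rangle=\frac{|{\rm Im}\,g_n|}{|\omega_n|+|{\rm Im}\,g_n|}.\tag{7}
$$

The right-hand side is less than one, uniformly in $n$. By the Schwarz inequality, the linearized map has spectral radius less than one.

In an equivalent norm, the constrained map is therefore a contraction on a small ball for all small $s$, $T-T_0$ and $\epsilon$. Its fixed point and the associated field are analytic in these parameters. For real $s,T$ and $\epsilon=1/z$, we may start the iteration from the physical $z=\infty$ message. All iterates are then physical, and so is their limit.

The true magnetization $M$ is computed like $s$, with the exponent $1/\epsilon$ in eq. (6). Since $M=s$ at $\epsilon=0$, we can use $M$ as the parameter. Rotation by $\pi$ about a transverse axis shows that $h$ is odd in $M$. The implicit function theorem applied to $h/M=0$ gives an analytic curve $T=T_{\rm c}(z)+O(M^2)$ of zero-field states.

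To find the first correction, consider the Bethe free energy $f=\log Z_1-(z/2)\log Z_2$, where

$$
Z_1=\int{\rm d}m\,{\rm e}^{hu}\int\prod_{j=1}^z\nu({\rm d}G^{(j)})\,D\Big(m,\epsilon\sum_jG^{(j)}\Big),
$$

$$
Z_2=\iint\nu({\rm d}G)\,\nu({\rm d}G')\prod_n\det(1-\epsilon G_nG_n').
$$

Here $Z_2$ is a symmetric bilinear form $(\varphi,\varphi)$. Separating one neighbor gives $Z_1=N(\varphi,\mathcal R(\varphi))$. At a fixed point, the variations of both $\log Z_1$ and $(z/2)\log Z_2$ equal $z(\delta\varphi,\varphi)/(\varphi,\varphi)$. Thus $f$ is stationary in $\varphi$, and $\Gamma=hM-f$ satisfies $\partial_M\Gamma=h$.

Write $[X]=\sum_n{\rm tr}\,X_n$ and $\delta=G-g$, and let a prime denote an independent copy. We use $D(m,g+X)=D(m,g)\prod_n\det(1-G_nX_n)$. The self-energy in $Z_1$ has mean $g$, and its covariance is $\epsilon$ times that of $\delta$. Up to $O(\epsilon^2)$,

$$
\log Z_1=\log\int{\rm d}m\,{\rm e}^{hu}D(m,g)+\frac\epsilon2\big\langle[G\delta']^2-[G\delta'G\delta']\big\rangle,\tag{8}
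$$

$$
-\frac z2\log Z_2=\frac12[g^2]-\frac\epsilon4\Big({\rm Var}\,[GG']-\langle[GG'GG']\rangle\Big).\tag{9}
$$

In eq. (8), $G$ stands for $G(m,g)$ averaged over the single-site spin distribution.

The zeroth-order part of $\Gamma$ is stationary in $g$ and $h$, which shift by $O(\epsilon)$ at fixed $M$. The first-order terms can therefore be evaluated in the $z=\infty$ solution with the same $M$. On inserting $G=g+\delta$, the terms $\langle[g\delta]^2\rangle$ and $\langle[g\delta g\delta]\rangle$ cancel between eqs. (8) and (9). We obtain $\Gamma=\Gamma_0-\epsilon f_1+O(\epsilon^2)$ with

$$
f_1=\frac14\Big(\langle[\delta\delta']^2\rangle-\langle[\delta\delta'\delta\delta']\rangle+[g^4]\Big).\tag{10}
$$

Since $\Gamma(M)-\Gamma(0)=\int_0^Mh\,{\rm d}M$ is analytic, this identifies the first Taylor coefficient of $h$. Equation (2) follows, and (I) is proved.

Next we evaluate eq. (10) at $J=\infty$. Write $g=g^0+g^z\sigma^z$ and put $a=\zeta-g^0$, $\eta=-g^z/a$ and $y(M)=-1/(2a^2)$. Then $G=P_m/\{a(1+\eta u)\}$, and the spin distribution is proportional to ${\rm e}^{hu}\prod_n(1+\eta_nu)$. The $z=\infty$ equations read

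$$
\eta=y(M)\Big\langle\frac u{1+\eta u}\Big\rangle,\qquad\big(1-y(M)+\eta^2\big)^2=-2\zeta^2y(M).\tag{11}
$$

They give

$$
\eta_n=r_nM+O(M^3),\qquad y_n(M)=y_n\Big(1+\frac{2r_n^2M^2}{1+y_n}\Big)+O(M^4),\tag{12}
$$

and $h_0=(3-\sum_nr_n)M+O(M^3)$. The condition $\sum_nr_n=3$ is the known criterion at $z=\infty$ [4,6].

Because $G_n$ has rank one, ${\rm tr}(G_nX)^2=({\rm tr}\,G_nX)^2$ for every $X$. Expanding $\delta=G-g$ then gives

$$
\langle{\rm tr}(\delta_n\delta_n')^2\rangle-{\rm tr}\,g_n^4=\langle({\rm tr}\,\delta_n\delta_n')^2\rangle-({\rm tr}\,g_n^2)^2 .
$$

Let $\vec F_n=\vec m/(1+\eta_nu)$. We have ${\rm tr}\,\delta\delta'=-y(M)(\delta\vec F\cdot\delta\vec F'+\eta^2\delta F^z\delta F'^z)$. The covariance matrix of $\vec F_n$ and $\vec F_l$ is diagonal, with entries $C_\perp,C_\perp,C_z$. Hence

$$
4f_1=\sum_{n\ne l}y_n(M)y_l(M)\Big\{2C_\perp^2+(1+\eta_n^2)(1+\eta_l^2)C_z^2\Big\}+\sum_n({\rm tr}\,g_n^2)^2 .\tag{13}
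$$

Each entry is $1/3+O(M^2)$, so to order $M^2$ only the trace $\tau=2C_\perp+C_z$ is needed:

$$
\begin{aligned}
\tau&=\Big\langle\frac1{(1+\eta_nu)(1+\eta_lu)}\Big\rangle-\langle F_n^z\rangle\langle F_l^z\rangle\\
&\simeq1+M^2\Big(-1-\frac23(r_n+r_l)+\frac29r_nr_l+\frac{r_n^2+r_l^2}3\Big).
\end{aligned}
$$

To this order the braces in eq. (13) equal $(2\tau-1)/3+(\eta_n^2+\eta_l^2)/9$. Equations (11) and (12) also give

$$
({\rm tr}\,g_n^2)^2\simeq y_n^2+2r_n^2M^2\,\frac{1-y_n}{1+y_n}.
$$

Collecting terms and using $r_n(3+y_n)=3y_n$, we find $f_1=f_1(0)-BM^2/2+O(M^4)$. This proves (II).

At $x=0.5$ we have $y_n=(\sqrt{1+\omega_n^2/2}-|\omega_n|/\sqrt2)^2$. Each $r_n$ is positive and strictly decreasing in $T$, so $\sum_nr_n=3$ has one root, which is simple.

The series are readily summed by hand with the Euler–Maclaurin formula. One finds $T_0\simeq0.0879$, which is the value $0.044W$ of ref. [3]. There $y_0,\dots,y_3\simeq0.678,\ 0.328,\ 0.177,\ 0.107$. The four contributions to eq. (3) give $B\simeq3.325-0.059+0.305-0.282=3.289$, while $-T\partial_T\sum_nr_n\simeq3.074$. Therefore

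$$
T_{\rm c}(z)\simeq0.0879\,t\sqrt z\,\Big[1-\frac{1.07}z+O(z^{-2})\Big].\tag{14}
$$

At $z=6$ the two terms give $0.177t$. This removes about half of the difference between $0.215t$ and the Monte Carlo value for the cubic lattice. The number is only an estimate, because we have not bounded the radius of convergence.

We now turn to (III), which needs no expansion. At $J=\infty$, the hopping on a bond $e=ij$ has modulus $t\sqrt{p_e}$, where $p_e=(1+\vec m_i\cdot\vec m_j)/2$. On a tree, only transpositions contribute to $\det({\rm i}\omega_n-\mathcal H)$. At $\mu=0$ the weight of a spin configuration is thus proportional to

$$
\prod_{n\in\mathbb Z}\ \sum_{\text{matchings }\mathcal M_n}\ \prod_{e\in\mathcal M_n}\frac{t^2p_e}{\omega_n^2}.\tag{15}
$$

All terms are positive. We call the bonds of $\mathcal M_n$ dimers of color $n$, and let $N_e$ be the total number of dimers on $e$. Given the spins, the colors are independent. Given the dimers, the spins have the weight $\prod_ep_e^{N_e}$.

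For fixed spins and color, the probability that a site $i$ is unmatched satisfies $\pi_i=(1+t^2\omega_n^{-2}\sum_jp_{ij}\pi_j)^{-1}$, where $\pi_j$ is computed with $i$ deleted [12]. This has two consequences in any subforest.

**(a)** A site is matched to one of $k$ given neighbors with probability at most $V^2/(\omega_n^2+V^2)$.

**(b)** As a function of one $p_e$, the $n$th factor of eq. (15) is proportional to $1+c_np_e$. Here $c_n=t^2\pi_i\pi_j/\omega_n^2$, with the $\pi$'s computed without $e$. Hence $c_n\ge c_n^*=t^2\omega_n^2/(\omega_n^2+V^2)^2$.

With free boundary the bond angles are independent given the dimers. Therefore

$$
\langle\vec m_0\cdot\vec m_j\rangle=\Big\langle\prod_e\frac{N_e}{N_e+2}\Big\rangle\le\Big\langle\prod_e\frac{N_e}3\Big\rangle ,
$$

where $e$ runs over the path from $0$ to $j$. Expand each $N_e$ in colors. Conditioning on a dimer deletes its endpoints in that color, so (a) can be applied step by step along the path.

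Put $X=V/2T$. Since $\sum_nV^2/(\omega_n^2+V^2)=X\tanh X$, the correlations at distance $\ell$ sum to at most $(z/k)(X\tanh X/3)^\ell$. Thus $\chi$ is bounded uniformly in the volume for $T\ge V/6$.

For the opposite bound, note that the correlation is also the mean of $\prod_e(2p_e-1)$, with the $p_e$ on the path independent and uniform a priori. We use the identity

$$
\int_0^1(2p-1)p^N{\rm d}p=\int_0^1(1-p)Np^N{\rm d}p .\tag{16}
$$

It replaces $2p_e-1$ by the positive factor $(1-p_e)N_e$, which marks one dimer on $e$. Let $Q_\ell$ be the partition function with this factor on the first $\ell$ bonds of the path.

Fix the colors of the first $\ell-1$ marks, and all bond variables except the $\ell$th one, $p$. Its density is proportional to $\prod_n(1+c_np)$. By (b), $c_n\ge c_n^*$ for every color except that of the preceding mark. Also $c_n^*\le1/(4k)$, and for $X\ge1$,

$$
\sum_nc_n^*=\frac X{2k}\big(\tanh X+X\,{\rm sech}^2X\big)\ge\frac X{2k}.
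$$

The logarithmic derivative of the density is therefore at least $\kappa=(2X-1)/(4k+1)$. Comparison with the density ${\rm e}^{\kappa p}$ gives

$$
Q_\ell\ge\lambda_*Q_{\ell-1},\qquad\lambda_*=L(\kappa/2),\qquad L(w)=\coth w-1/w .\tag{17}
$$

Thus $\chi=\infty$ if $k\lambda_*>1$. For $T\le V/37$ and $k\ge2$ we have $\kappa/2\ge4/k$. The continued fraction for $\coth$ gives $L(w)\ge5w/(15+w^2)$, so $k\lambda_*\ge20/19$.

The same condition $k\lambda_*>1$ implies spontaneous magnetization. Fix the spins at distance $R$ to $\hat z$. Let $Z$ be the partition function, and $U=Z\langle u_0\rangle$. Let $s(H)$ be the root magnetization of an isolated branch of height $H$ with this boundary condition, so that $s(0)=1$.

For fixed dimers, integrating out a branch gives a nonnegative combination of powers of $q=(1+u)/2$. Indeed, this class is closed under products. It is also closed under convolution with $p^N$, by Wick's theorem for the spinor of the integrated spin.

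Products of Legendre polynomials have nonnegative Legendre coefficients, and so do all functions $\psi_i$ of this class. Keeping only some of the terms, we get

$$
\int{\rm d}m\,u\prod_i\psi_i\ \ge\ \sum_i\Big(\int{\rm d}m\,u\,\psi_i\Big)\prod_{i'\ne i}\int{\rm d}m\,\psi_{i'} .
$$

Applying this $\ell$ times gives $U\ge\sum_{|j|=\ell}U^j$. The superscript means that each side branch of the path from $0$ to $j$ is averaged over the direction of its own boundary spins.

This averaging costs little when the side branch is weakly magnetized. Given the spins outside it, the branch contributes its own partition function times

$$
\psi=\sum_S\ \prod_{n\in S}\frac{t^2\pi_n}{\omega_n^2}\ \Big\langle p^{|S|}\,\mathbf 1(\text{root unmatched in the colors }S)\Big\rangle_{\rm branch}.\tag{18}
$$

Here $S$ is the set of colors on the connecting bond, and $\pi_n$ refers to the site of attachment. We have $1\le\psi\le C_0=\prod_n(1+t^2/\omega_n^2)$.

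For $H\ge1$ and given dimers, the root spin is distributed as a mixture of the densities $(\alpha+1)q^\alpha$, whose magnetizations are $\alpha/(\alpha+2)$. The anisotropic components $\alpha\ge1$ therefore have total probability at most $3s(H)$. It follows that $\psi$ is at most $1+3C_0s(H)$ times its average. For $H=0$ this is immediate from $\psi\le C_0$.

Choose $s_*\in(0,1)$ with $k\lambda_*>(1+3C_0s_*)^k$. Let $H<R$ be the largest height with $s(H)\ge s_*$, and put $\ell=R-H$. All side branches except those at the last step have $s<s_*$. Hence

$$
Z\le Z^j(1+3C_0)^k(1+3C_0s_*)^{k(\ell-1)} .
$$

In the averaged system, the path variables are again independent and uniform a priori, and $U^j$ carries the insertion $u_j\prod_e(2p_e-1)$. Equation (17) applies to the first $\ell-1$ bonds, with $Q_0=Z^j$.

For the last bond, expand as in eq. (18). Every term of $U^j$ is nonnegative, so we keep only $S=\{n\}$. We choose $n$ as one of two fixed colors with $V^2/\omega_n^2\le s_*/2$, different from the color of the preceding mark. By (a), this term is at least

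$$
\frac{t^2}{\omega_n^2+V^2}\cdot\frac16\cdot\frac{s_*}2 ,
$$

while the corresponding factor in $Q_{\ell-1}$ is at most $C_0$. Thus $U^j\ge c\,\lambda_*^{\ell-1}Z^j$, with $c>0$ independent of $R$. Summing over the $zk^{\ell-1}$ sites $j$ gives

$$
\langle u_0\rangle\ge\frac{zc}{(1+3C_0)^k}\left[\frac{k\lambda_*}{(1+3C_0s_*)^k}\right]^{\ell-1}\ge\frac{zc}{(1+3C_0)^k}.\tag{19}
$$

This proves (III). At $z=6$, the condition $k\lambda_*>1$ already holds for $T\le V/27$. So there is spontaneous magnetization for $T\le0.082t$, and $\chi$ is finite for $T\ge0.373t$.

For (IV), statement (III) leaves only the compact interval $1/40\le T\le1/6$, on which the estimates below are uniform. With free boundary all messages are isotropic. At $\epsilon=0$ they evolve by $|g_n|\mapsto1/\{2(|\omega_n|+|g_n|)\}$ and converge to the paramagnetic solution. For small $\epsilon$ they therefore enter the ball of contraction found above. Hence the free state is the state $M=0$ of (I).

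Let $K$ be the derivative of $\mathcal R$ at this state and $h=0$. The sum of $\langle u_0u_j\rangle$ over $|j|=\ell$ is the response to a field on that shell. It is obtained by applying $K^{\ell-1}$ to $\partial_h\mathcal R$ and reading off $M$.

At $\epsilon=0$, $K$ depends only on $\delta g$. It multiplies $\delta g^0_n$ by $-y_n$, and acts on $\eta$ as

$$
\eta_n\mapsto\frac{y_n}3\sum_{l\ne n}\eta_l .\tag{20}
$$

This is a rank-one perturbation of a diagonal operator. It has one positive eigenvalue $\lambda$, given by $\sum_ny_n/(3\lambda+y_n)=1$, and the rest of its spectrum lies in $[-1/3,0]$. The eigenvalue $\lambda$ is simple, and $\partial_T\lambda<0$. Its left and right eigenvectors are positive, so it is excited by the field and contributes to $M$.

For small $\epsilon$, this eigenvalue stays simple and decreasing, both overlaps stay nonzero, and the rest of the spectrum stays inside the unit disk. So $\chi$ is finite exactly when $\lambda<1$. In that case $\chi=\partial M/\partial h$, and it diverges as $\lambda\to1$. This identifies $\lambda=1$ with $T=T_{\rm c}(z)$.

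If $\lambda>1$, apply a weak field on the shell at distance $R$. After a fixed number of steps, the deviation of the message lies in a narrow cone around the unstable eigenvector. While the deviation is small, $\mathcal R$ preserves this cone and expands the unstable component by a factor of at least $(1+\lambda)/2$. By continuity, a field exponentially small in $R$ brings that component to a fixed small value at the origin. This is spontaneous magnetization.

It remains to check that the cubic coefficient $b$ of $h_0$ is positive. Put $S_\alpha=\sum_nr_n^\alpha$. Expanding the spin distribution gives, to the orders needed,

$$
h_0+\sum_n\eta_n=3M+\frac{9+2S_2-S_3}5M^3,\qquad\langle u^2\rangle=\frac13+\frac{2(9-S_2)}{45}M^2,\qquad\langle u^3\rangle=\frac35M .
$$

We insert these in the first of eqs. (11), use eq. (12), and sum over $n$. The result is

$$
b=\frac95+\frac45S_2-\frac2{45}S_2^2-\frac45S_3+\frac15S_4-2\sum_n\frac{r_n^4}{y_n(1+y_n)} .
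$$

At $T_0$ we have $S_1=3$ and $0<r_n\le3/4$, so $S_2\le9/4$. Also $r_n^2/\{y_n(1+y_n)\}\le3/8$. Hence $b\ge9/5-(13/20)S_2>0$. The sign persists for large $z$, which gives the exponent $1/2$ and completes (IV).

The Néel temperature is treated in the same way. Rotating each message by $\pi$ about a transverse axis before applying $\mathcal R$ produces two-sublattice states, with staggered $h$ and $M$. The contraction estimate from eq. (7) is unchanged. Thus (I) holds for $T_{\rm N}$ as well. In eq. (10), the primed copy then belongs to the other sublattice, and $[g^4]$ becomes $[gg'gg']$.

To summarize, the infinite-dimensional transition temperatures of the Kondo lattice model with classical spins extend to convergent series in $1/z$ on the Bethe lattice, and the first correction has been derived exactly. At $J=\infty$ and $x=0.5$, ferromagnetic order at positive temperature has been proved for every $z\ge3$. The results concern the Bethe lattice only, and long-range order on the cubic lattice is not established here. Like the $z=\infty$ criterion, eq. (2) locates the instability of the paramagnet and does not exclude an earlier first-order transition.
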